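\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newenvironment{claim}[1]{\par\medskip\noindent{\bf #1}\itshape}{\par\medskip}
\newenvironment{pf}{\noindent{\it Proof.}}{\hfill$\Box$\par\medskip}
\numberwithin{equation}{section}

\begin{document}

\title{Counting the sound-soft obstacles\\ with a given far-field pattern}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
One plane wave at one frequency does not always determine a sound-soft obstacle,
as Wu and Yang have recently shown. We determine how far uniqueness can fail,
for obstacles with $C^{1,\alpha}$ boundary in any dimension $d\ge2$.

(i) Suppose that the obstacles may differ only in a known region which has $n$
Dirichlet eigenvalues not exceeding the square of the wave number. Then at most
$2^{\lfloor n/3\rfloor}$ obstacles have the same far-field pattern, and at most
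$\lfloor n/3\rfloor+1$ of them are connected. In the plane the first bound is
attained for every value of $\lfloor n/3\rfloor$.

(ii) With no a priori information on size, shape or number of components, the
pattern of one plane wave determines the obstacle up to finitely many possibilities.
A second plane wave then determines it uniquely, provided its direction avoids
a finite set which depends only on the first pattern.

\noindent
AMS: 35R30, 35P25
\end{abstract}

\section{Introduction}

Schiffer's problem asks whether a sound-soft obstacle is determined by the far-field
pattern of a single plane wave at a fixed wave number $k$; see \cite{CK2} for its history.
The answer is positive for small obstacles \cite{CS,G}, for polyhedra \cite{CY,AR}
and for obstacles with nowhere analytic boundary \cite{HNS}.
In general it is negative. For $d=2,3$ and every $J$, Wu and Yang \cite{WY} constructed
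$2^J$ distinct obstacles with analytic boundaries and the same pattern.
Their pattern is allowed to change with $J$, so their examples do not decide
whether one pattern can belong to infinitely many obstacles.

We answer two questions about what is left of uniqueness:

\noindent
(i) how many obstacles in a {\it known region} can share a pattern;

\noindent
(ii) whether the number is finite when {\it nothing} is known in advance, and what
else has to be measured to single out the true obstacle.

To see the difficulty, recall Schiffer's argument \cite{LP,CK}. If two distinct obstacles have
the same pattern, their total fields agree in the unbounded component of the common
exterior. One of the two fields then vanishes on the boundary of a bounded open set $W$
outside that component, so $k^2$ is a Dirichlet eigenvalue of $W$.
Colton and Sleeman \cite{CS} excluded this by a bound on the size of the obstacles or by
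using enough incident waves. Stefanov and Uhlmann \cite{SU} excluded it by a bound on the volume of the
region in which the obstacles may differ. Gintides \cite{G} improved the size bound by
observing that the real and imaginary parts of the field give two eigenfunctions.

For a whole family of obstacles one would like to attach such a set $W$ to each member and add up
the eigenvalues. This does not work. The total fields are branches of a multivalued analytic
continuation, and the sets attached to different members may overlap. Schiffer's argument
does not exclude an obstacle whose boundary has infinitely many small patches, each leading
into the exterior of a different competitor, with all competitors using the same space behind
the patches. Under uniform bounds on the boundaries, compactness and the local uniqueness
theorem of \cite{SU} do give finiteness. However, such bounds are an additional a priori assumption,
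and compactness gives no count.

We cut the family in two instead. We find a point which lies in the exterior of
some members and on the boundary of all the others. Members of the first kind share a new nodal
domain. Members of the second kind are tangent to each other at the point, and we show that they
share a whole component. Thus, in both halves, a new region carrying at least three
eigenvalues becomes common to all members. Along any chain of cuts these regions are
disjoint, which bounds the length of the chain.

The precise statements follow.

\subsection{Obstacles in a known region}

Fix $d\ge2$ and $k>0$.

\medskip\noindent
{\bf Definition 1.1.} An {\it obstacle} is a nonempty bounded open set $D\subset\R^d$ such that
$\Omega_D=\R^d\setminus\overline D$ is connected and, near each point of $\partial D$,
the set $D$ is in suitable Cartesian coordinates the region below the graph of a $C^{1,\alpha}$
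function. The exponent $\alpha\in\,]0,1]$ may depend on $D$.

\medskip
This class contains the $C^2$ obstacles of \cite{WY}. We have $D=\R^d\setminus\overline{\Omega_D}$,
and $\partial D$ has finitely many components. By the Jordan--Brouwer theorem each of them
bounds a bounded domain. Since $\Omega_D$ is connected, these domains are exactly the components of $D$.

For $\theta\in S^{d-1}$ let $u_D(\,\cdot\,;\theta)$ be the solution of
\begin{equation}
\left\{
\begin{array}{ll}
\Delta u+k^2u=0, & x\in\Omega_D,\\[1mm]
u=0, & x\in\partial D,\\[1mm]
u-e^{ikx\cdot\theta}\ \mbox{is outgoing}.
\end{array}
\right.
\end{equation}
We always extend it by zero to $D$. It is then continuous on $\R^d$, belongs to
$H^1_{\rm loc}(\R^d)$ and is real analytic in $\Omega_D$. The difference
$u_D(x;\theta)-e^{ikx\cdot\theta}$ tends to zero as $|x|\to\infty$, and its far-field
pattern is denoted by $u_D^\infty(\,\cdot\,;\theta)$. By Rellich's lemma, two total fields with the
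same pattern agree outside a large ball \cite{CK}.

\medskip\noindent
{\bf Assumption 1.} We are given directions $\theta_1,\dots,\theta_\ell\in S^{d-1}$, $\ell\ge1$,
with $\theta_i\ne\pm\theta_j$ for $i\ne j$.

\medskip\noindent
{\bf Assumption 2.} We are given compact sets $K_-\subset K_+$ such that $\R^d\setminus K_+$ is
connected. The set $K_-$ may be empty.

\medskip\noindent
{\bf Problem 1.} Let $\F$ be a family of obstacles which satisfy
$K_-\subset\overline D\subset K_+$ and have the same patterns $u_D^\infty(\,\cdot\,;\theta_j)$,
$j=1,\dots,\ell$. Estimate $\#\F$.

\medskip
For a bounded open set $G$ let $n(G)$ be the number of Dirichlet eigenvalues of $-\Delta$ in $G$ which do
not exceed $k^2$, counted with multiplicity, with $n(\emptyset)=0$. Put
\begin{equation}\label{N}
U=({\rm int}\,K_+)\setminus K_-,\qquad N=\left\lfloor\frac{n(U)}{2\ell+1}\right\rfloor .
\end{equation}

\begin{claim}{Theorem 1.1.}
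Under Assumptions 1 and 2, every family $\F$ as in Problem 1 satisfies
\begin{equation}\label{main}
\#\F\le 2^N.
\end{equation}
For each $m\ge1$, the number of members of $\F$ with at most $m$ components does not exceed
\begin{equation}\label{mainm}
\sum_{j=0}^m\binom Nj .
\end{equation}
In particular, at most $N+1$ members of $\F$ are connected.
\end{claim}

We add three comments.

\noindent
(i) The bounds do not depend on $\alpha$ or on the $C^{1,\alpha}$ norms of the boundaries.

\noindent
(ii) The case $N=0$ is a uniqueness theorem of the type proved in \cite{CS,G,SU}.
The new information concerns $N\ge1$, where uniqueness can fail.

\noindent
(iii) For $d=2$ and $\ell=1$ the examples of \cite{WY} give equality in (\ref{main}) for every $N\ge1$.
See Subsection 4.1.

\medskip
Write $B_R$ for the open ball of radius $R$ about the origin. The Li--Yau inequality \cite{LY} gives
\[
n(U)\le\Big(1+\frac2d\Big)^{d/2}\,\frac{|B_1|\,|U|\,k^d}{(2\pi)^d}.
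\]
Taking $K_-=\emptyset$, $K_+=\overline{B_R}$ and $\ell=1$, we obtain explicit numbers.

\begin{claim}{Corollary 1.1.}
Let $Q=(kR)^2/6$ if $d=2$ and $Q=(kR)^3/19$ if $d=3$. At most $2^Q$ obstacles in $B_R$ have the
same pattern for a given plane wave, and at most $Q+1$ of them are connected.
\end{claim}

Wu and Yang conjecture that, for $d=2,3$, at most one connected $C^2$ obstacle has a given pattern.
We do not prove this conjecture. To our knowledge, even the finiteness of their number was
not known.

\subsection{Obstacles about which nothing is known}

Now fix one direction $\theta_1$ and drop Assumption 2. For a function $f$ on $S^{d-1}$, let $\F(f)$ be the set
of {\it all} obstacles $D$ with $u_D^\infty(\,\cdot\,;\theta_1)=f$.

\medskip\noindent
{\bf Problem 2.} Decide whether $\F(f)$ is finite, and find additional data which distinguish its members.

\begin{claim}{Theorem 1.2.}
For every $f$ the set $\F(f)$ is finite. More precisely, let $D_0\in\F(f)$, and let $R$ be such that
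$D_0\subset B_R$ and $u_{D_0}(x;\theta_1)\ne0$ for $|x|>R$. Then every member of $\F(f)$ lies in $B_R$, and
\[
\#\F(f)\le2^{\lfloor n(B_R)/3\rfloor}.
\]
\end{claim}

Such an $R$ always exists, because $|u_{D_0}(x;\theta_1)|\to1$ at infinity.

It is asked in \cite{WY} how many incident directions suffice when there is no bound on the size
or on the number of components. The next result gives the answer when the second direction may be chosen
after the first measurement. Two directions suffice, while by \cite{WY} one does not for $d=2,3$.

\begin{claim}{Theorem 1.3.}
For every $f$ there is a finite set $\Theta(f)\subset S^{d-1}$ with the following property.
If $\theta_2\notin\Theta(f)$ and $D,D'\in\F(f)$ satisfy
$u_D^\infty(\,\cdot\,;\theta_2)=u_{D'}^\infty(\,\cdot\,;\theta_2)$, then $D=D'$.
\end{claim}

Section 2 contains the proof of Theorem 1.1. It rests on three lemmas about nodal domains and
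tangent boundaries, and on Proposition 2.1, which performs the cut described above.
Apart from standard facts, the only external tool is the doubling inequality at the boundary from \cite{AE,KN}.
Theorems 1.2 and 1.3 are deduced in Section 3. Section 4 treats the sharpness of (\ref{main}),
identification from one additional number, and rougher scatterers. Section 5 lists two open problems.

\section{Proof of Theorem 1.1}

Throughout this section $\F$ is a nonempty family as in Problem 1. We write
\[
u_D=\big(u_D(\,\cdot\,;\theta_1),\dots,u_D(\,\cdot\,;\theta_\ell)\big):\R^d\to\mathbb{C}^\ell,
\qquad E=\R^d\setminus K_+ .
\]
The set $E$ is connected and lies in $\Omega_D$ for all $D\in\F$. By Rellich's lemma and analyticity,
all the $u_D$ agree on $E$.

\subsection{Three lemmas}

For $D\in\F$ put
\[
P_D=E\cup\{x\in\R^d\,|\,u_D(x)\ne0\}.
\]
This is an open subset of $\Omega_D$. It is dense in $\Omega_D$, since $u_D$ is analytic and not identically zero there.

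\medskip\noindent
{\bf Definition 2.1.} A {\it cell} of $D$ is a component $W$ of $P_D$ together with the function
$u_D|_W$. The cell containing $E$ is the {\it outer} cell, and the others are {\it inner} cells.
Cells of two obstacles are equal only if both the sets and the functions are equal.

\medskip
The boundary of a cell does not meet $P_D$. Hence
\begin{equation}\label{bd}
u_D=0\ \mbox{ on }\partial W,\qquad \partial W\cap E=\emptyset .
\end{equation}
We shall also use the following consequence of the min-max principle:
\begin{equation}\label{add}
n(G_1)+\dots+n(G_r)\le n(U)\quad\mbox{for pairwise disjoint open sets }G_1,\dots,G_r\subset U .
\end{equation}

\begin{claim}{Lemma 2.1.} Let $D,D'\in\F$.

\noindent
{\rm(a)} Every inner cell $W$ of $D$ satisfies $W\subset U$ and $n(W)\ge2\ell+1$.

\noindent
{\rm(b)} $D$ has finitely many cells, and $\overline{\Omega_D}$ is the union of their closures.
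In particular, the cells determine $D$.

\noindent
{\rm(c)} If $W$ is a cell of $D$ and $u_D=u_{D'}$ on a nonempty open subset of $W$, then $W$ is
a cell of $D'$. In particular, all members of $\F$ have the same outer cell.
\end{claim}

\begin{pf}
(a) The open set $W$ meets neither $E$ nor $\overline D\supset K_-$, so $W\subset U$.
The real and imaginary parts of the components of $u_D$ belong to $H^1(W)\cap C(\overline W)$ and vanish on $\partial W$.
Hence they belong to $H^1_0(W)$. This implication needs no regularity of $\partial W$
\cite[Theorem 9.17 and Remark 19]{B}.

These $2\ell$ functions are linearly independent on $W$. Indeed, a linear relation can be written as
\[
{\rm Re}\sum_{j=1}^\ell a_j\,u_D(x;\theta_j)=0,\qquad a_j\in\mathbb{C},
\]
and it extends from $W$ to $\Omega_D$ by analyticity. Therefore
\[
\sum_{j=1}^\ell\big(a_je^{ikx\cdot\theta_j}+\overline{a_j}\,e^{-ikx\cdot\theta_j}\big)\to0
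\quad\mbox{as }|x|\to\infty .
\]
By Assumption 1 the $2\ell$ vectors $\pm\theta_j$ are distinct. Multiplying by $e^{-ikx\cdot\theta_j}$
and averaging over large balls, we get $a_j=0$.

Thus $k^2$ is a Dirichlet eigenvalue of $W$ with multiplicity at least $2\ell$.
Since $W$ is connected, its first eigenvalue is simple, and so it is smaller than $k^2$.
This gives $n(W)\ge2\ell+1$.

(b) By (a) and (\ref{add}) there are at most $N$ inner cells. The rest follows from the density of
$P_D$ in $\Omega_D$ and from $D=\R^d\setminus\overline{\Omega_D}$.

(c) Let $A$ be the set of points of $W$ near which $u_D=u_{D'}$. It is open and nonempty.
Let $x\in W\cap\overline A$. Then $u_{D'}(x)=u_D(x)$ by continuity, so $x\in P_D$ implies $x\in P_{D'}$.
Both fields are therefore analytic in a small ball about $x$. This ball meets $A$, so $x\in A$.
As $W$ is connected, $A=W$ and $W\subset P_{D'}$.
By (\ref{bd}) and continuity, $\partial W$ does not meet $P_{D'}$. Hence $W$ is a component of $P_{D'}$.
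\end{pf}

Next we show that a nodal surface cannot leave the boundary tangentially.
We need the doubling inequality of Adolfsson--Escauriaza \cite{AE} and Kukavica--Nystr\"om \cite{KN},
in the following form. Here $B(q,r)$ is the open ball with centre $q$ and radius $r$.

\begin{claim}{Doubling inequality.}
Let $G\subset\R^{d+1}$ be the region above the graph of a $C^{1,\alpha}$ function, with $0\in\partial G$.
Let $v$ be a real harmonic function in $G\cap B(0,r_0)$ which is continuous up to the boundary,
vanishes on $\partial G\cap B(0,r_0)$ and is not identically zero in any neighbourhood of $0$.
Then there are $C,r_1>0$ such that
\[
\int_{G\cap B(q,2r)}v^2\le C\int_{G\cap B(q,r)}v^2
\qquad\mbox{for all }q\in\partial G\cap B(0,r_1),\ \ 0<r<r_1 .
\]
\end{claim}

The proof of the next lemma sets this against the exponential decay of a solution along a thin layer.
The same comparison is a familiar tool for nodal domains of eigenfunctions; see for example \cite{M}.

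Write $x=(x',x_d)$ and $\mathcal{C}=\{|x'|<r_0,\ |x_d|<r_0\}$.

\begin{claim}{Lemma 2.2.}
Let $\phi,\psi$ be $C^{1,\alpha}$ functions on $\{|x'|\le r_0\}$ which vanish at $0$ together with their
gradients and satisfy $|\phi|,|\psi|<r_0/2$. Put $\mathcal{C}^+=\mathcal{C}\cap\{x_d>\phi(x')\}$.
Let $w\in H^1(\mathcal{C}^+)\cap C(\overline{\mathcal{C}^+})$ be a real solution of $\Delta w+k^2w=0$ in $\mathcal{C}^+$,
not identically zero. Assume that $w$ vanishes on the graph of $\phi$ and on the part of the graph of
$\psi$ which lies in $\mathcal{C}^+$. Then $\psi\le\phi$ in a neighbourhood of $0$.
\end{claim}

\begin{pf}
Since $\mathcal{C}^+$ is connected, $w$ does not vanish identically on any nonempty open subset of it.
For a point $q$ on the graph of $\phi$ set
\[
I(q,r)=\int_{\mathcal{C}^+\cap B(q,r)}w^2\,dx>0 .
\]
The function $v(x,t)=w(x)e^{kt}$ is harmonic in $\mathcal{C}^+\times\R$. The ball of radius $r$ about $(q,0)$
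in $\R^{d+1}$ contains $B(q,r/2)\times\,]-r/2,r/2[$ and is contained in $B(q,r)\times\,]-r,r[$.
Iterating the doubling inequality for $v$, we therefore find $C_0,\beta,r_2>0$ such that
\begin{equation}\label{dbl}
I(q,s)\le C_0\,(s/r)^\beta\,I(q,r)\qquad\mbox{for }|q|<r_2,\ \ 0<r<s<r_2 .
\end{equation}

Suppose that $h=\psi-\phi$ is positive at points arbitrarily close to $0$.
Fix $\epsilon\in\,]0,1/4[$. Choose $y\in\R^{d-1}$ with $\delta=h(y)>0$, so close to $0$ that
$|\nabla\phi|,|\nabla\psi|\le\epsilon/2$ on $\{|x'|\le2|y|\}$. Then $\delta\le\epsilon|y|$. Put
\[
\rho=\frac{\delta}{2\epsilon}\le\frac{|y|}2,\qquad q=(y,\phi(y)).
\]
Taking $|y|$ small enough, we also have $k\delta\le1$, $|q|<r_2$ and $2\rho<r_2$.
On $\{|x'-y|\le\rho\}$ we have $\delta/2\le h\le3\delta/2$. Consider the layer
\[
L=\{x\,|\ |x'-y|<\rho,\ \phi(x')<x_d<\psi(x')\}\subset\mathcal{C}^+ .
\]
The bounds on the gradients give
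\begin{equation}\label{incl}
\mathcal{C}^+\cap B(q,\delta/2)\subset L\cap\{|x'-y|<\rho/2\},\qquad L\subset B(q,2\rho).
\end{equation}

Let
\[
\chi(x')=\exp\Big(\frac{\rho-|x'-y|}{2\delta}\Big)-1 .
\]
The function $w$ vanishes on the top and the bottom of $L$, and $\chi$ vanishes on its side.
Hence $\chi^2w\in H^1_0(L)$. Testing the equation with this function gives
\[
\int_L|\nabla(\chi w)|^2\,dx=k^2\int_L\chi^2w^2\,dx+\int_L|\nabla\chi|^2w^2\,dx .
\]
The vertical sections of $L$ have length at most $3\delta/2$. By the one-dimensional Poincar\'e inequality,
the left-hand side is at least $4\delta^{-2}\int_L\chi^2w^2\,dx$. On the right-hand side we use
\[
k^2\le\delta^{-2},\qquad |\nabla\chi|^2=\frac{(\chi+1)^2}{4\delta^2}\le\frac{\chi^2+1}{2\delta^2}.
\]
It follows that
\[
\int_L\chi^2w^2\,dx\le\int_Lw^2\,dx .
\]
For $|x'-y|<\rho/2$ we have $\chi\ge e^{1/(8\epsilon)}-1$. So (\ref{incl}) and (\ref{dbl}) yield
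\[
\big(e^{1/(8\epsilon)}-1\big)^2\,I(q,\delta/2)\le I(q,2\rho)\le C_0\,(2/\epsilon)^\beta\,I(q,\delta/2).
\]
The constants $C_0$ and $\beta$ do not depend on $\epsilon$. For small $\epsilon$ this is a contradiction.
\end{pf}

For $D,D'\in\F$, let $A(D,D')$ be the set of points of $\Omega_D\cap\Omega_{D'}$ near which $u_D=u_{D'}$.

\begin{claim}{Lemma 2.3.}
Let $D,D'\in\F$ and $p\in\partial D\cap\partial D'\cap\overline{A(D,D')}$. Assume that $D$ and $D'$ have
the same outward unit normal at $p$. Then the component $O$ of $D$ with $p\in\partial O$ is also a
component of $D'$, and $u_D=u_{D'}$ in a neighbourhood of $\partial O$.
\end{claim}

\begin{pf}
Let $S$ be the set of points of $\partial O\cap\partial D'\cap\overline{A(D,D')}$ at which the two normals
agree. It is closed and contains $p$.

Let $q\in S$. Take coordinates centred at $q$ with the $x_d$-axis along the common normal.
In a small cylinder $\mathcal{C}$, the obstacles $D$ and $D'$ are the regions below the graphs of functions $\phi$ and $\psi$
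as in Lemma 2.2. The set
\[
\mathcal{C}\cap\Omega_D\cap\Omega_{D'}=\mathcal{C}\cap\{x_d>\max(\phi,\psi)\}
\]
is connected and meets $A(D,D')$. By analyticity, $u_D=u_{D'}$ on all of it.
By continuity, $u_D$ vanishes on the part of the graph of $\psi$ which lies above the graph of $\phi$.

We apply Lemma 2.2 to $w={\rm Re}\,u_D(\,\cdot\,;\theta_1)$, which is analytic and not identically zero in $\Omega_D$.
This gives $\psi\le\phi$ near $0$. Exchanging $D$ and $D'$ gives the opposite inequality.
Thus near $q$ the two obstacles coincide, and so do their fields. In particular, $S$ is open in $\partial O$.

Since $\partial O$ is connected, $S=\partial O$. Hence $\partial O$ is open and closed in $\partial D'$, so it is a
component of $\partial D'$. The bounded domain which it encloses is $O$, and so $O$ is a component of $D'$.
\end{pf}

\subsection{Cutting a family in two}

Let $\G$ be a nonempty subfamily of $\F$. A cell is {\it common to} $\G$ if it is a cell of every member of
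$\G$. A domain is a {\it common component} of $\G$ if it is a component of every member of $\G$.
We call a component {\it large} if it contains an inner cell of some member of $\F$. Define
\[
\begin{array}{l}
c(\G)=\#\{\mbox{common components of }\G\},\\[2mm]
\kappa(\G)=\#\{\mbox{inner cells common to }\G\}+\#\{\mbox{large common components of }\G\}.
\end{array}
\]
Neither number decreases when $\G$ is replaced by a nonempty subfamily. Moreover,
\begin{equation}\label{kap}
\kappa(\G)\le N .
\end{equation}
To see this, fix $D\in\G$ and choose one inner cell inside each large common component.
The chosen cells lie in distinct components of $D$. The common inner cells are disjoint and lie in $\Omega_D$.
Together they form $\kappa(\G)$ pairwise disjoint inner cells, so (\ref{kap}) follows from Lemma 2.1(a) and (\ref{add}).

\begin{claim}{Proposition 2.1.}
Let $\G\subset\F$ have at least two members. Then there is a point $p\in\R^d$ such that $\G$ is the disjoint union of
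\[
\G'=\{D\in\G\,|\,p\in\Omega_D\}\quad\mbox{and}\quad\G''=\{D\in\G\,|\,p\in\partial D\},
\]
both subfamilies are nonempty, and
\[
\kappa(\G')>\kappa(\G),\qquad\kappa(\G'')>\kappa(\G),\qquad c(\G'')>c(\G).
\]
\end{claim}

\begin{pf}
{\bf Step 1. Choice of $p$.}
By Lemma 2.1(b), some $D_1\in\G$ has a cell which is not common to $\G$.
Let $Z$ be the union of the closures of all such cells of $D_1$. There are finitely many of them, so $Z$ is closed.
It meets $\Omega_{D_1}$, and it does not meet the outer cell.

Since $\Omega_{D_1}$ is connected, some $z\in Z\cap\Omega_{D_1}$ is a limit of points of $\Omega_{D_1}\setminus Z$.
Choose $y\in\Omega_{D_1}\setminus Z$ with $2|y-z|<{\rm dist}(z,\partial D_1)$. Let $p$ be a point of $Z$ nearest to $y$,
and let $B=B(y,|y-p|)$. Then
\[
\overline B\subset\Omega_{D_1},\qquad B\cap Z=\emptyset,\qquad p\in\partial B\cap Z .
\]
The cells common to $\G$ cover a dense subset of $B$. So for every $D\in\G$ we have $u_D=u_{D_1}$ on $B$
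and $B\subset\overline{\Omega_D}$. The open set $B$ is thus disjoint from $D$, and hence from $\overline D$. Therefore
\begin{equation}\label{ball}
B\subset\Omega_D\quad\mbox{and}\quad u_D=u_{D_1}\mbox{ on }B\qquad\mbox{for all }D\in\G .
\end{equation}
In particular, each $D\in\G$ belongs to exactly one of $\G'$ and $\G''$. Note that $D_1\in\G'$.

{\bf Step 2. The family $\G'$.}
Let $W$ be a cell of $D_1$ which is not common to $\G$ and has $p\in\overline W$. It is an inner cell.
If $D\in\G'$, then $u_D$ and $u_{D_1}$ are analytic near $p$, so by (\ref{ball}) they agree near $p$.
By Lemma 2.1(c), $W$ is a cell of $D$. Thus $W$ is common to $\G'$ but not to $\G$.
This shows that $\kappa(\G')>\kappa(\G)$ and that $\G''$ is nonempty.

{\bf Step 3. The family $\G''$.}
If $D\in\G''$, then $B$ touches $\partial D$ at $p$ from the exterior. So the outward unit normal of $D$ at $p$ is $(y-p)/|y-p|$.
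By (\ref{ball}), $B\subset A(D,D')$ for all $D,D'\in\G''$, and Lemma 2.3 applies.

Fix $D_2\in\G''$, and let $O$ be its component with $p\in\partial O$.
Then $O$ is a common component of $\G''$. It is not a component of $D_1$, because $p\in\Omega_{D_1}$.
Hence $c(\G'')>c(\G)$.

Let $\mathcal W$ be the set of cells of $D_2$ whose closures meet $\partial O$.
By Lemmas 2.3 and 2.1(c), every cell in $\mathcal W$ is common to $\G''$.
If one of them is not common to $\G$, then it is an inner cell, and $\kappa(\G'')>\kappa(\G)$.

Otherwise every cell in $\mathcal W$ is a cell of $D_1$. By Lemma 2.1(b), their closures cover $\partial O$.
Hence
\[
u_{D_1}=u_{D_2}=0\quad\mbox{on }\partial O .
\]
Since also $\partial O\subset K_+$, no cell of $D_1$ meets $\partial O$.
On the other hand, $p\in\Omega_{D_1}\cap\partial O$, so the open set $O\cap\Omega_{D_1}$ is nonempty and
meets some cell of $D_1$. This cell is connected and avoids $\partial O$, so it lies in $O$.
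Being bounded, it is an inner cell. Thus $O$ is large. It is a common component of $\G''$ but not of $\G$,
and again $\kappa(\G'')>\kappa(\G)$.
\end{pf}

\subsection{End of the proof}

The count now follows from the recursion used for Sauer's lemma \cite{S}.
For integers $a,b\ge0$ put $\Phi(a,b)=\sum_{j=0}^b\binom aj$.
This function is at least $1$, is nondecreasing in each variable, and satisfies
\[
\Phi(a,b)=\Phi(a-1,b)+\Phi(a-1,b-1)\qquad\mbox{for }a,b\ge1 .
\]

Let $\G\subset\F$ be a nonempty family, not assumed finite, whose members have at most $m$ components.
Put $a=N-\kappa(\G)$ and $b=m-c(\G)$. Then $b\ge0$, and $a\ge0$ by (\ref{kap}).
We prove by induction on $a$ that
\[
\#\G\le\Phi(a,b).
\]
This is clear if $\G$ has one member. Otherwise we apply Proposition 2.1.
Since $\kappa(\G')\le N$ and $c(\G'')\le m$, we have $a\ge1$ and $b\ge1$.
In particular, the claim holds for $a=0$. For $a\ge1$ the induction hypothesis gives
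\[
\#\G=\#\G'+\#\G''\le\Phi(a-1,b)+\Phi(a-1,b-1)=\Phi(a,b).
\]
As $\Phi(a,b)\le\Phi(N,m)$, this proves the bound (\ref{mainm}).

Finally, the members of any finite subfamily of $\F$ have at most $m$ components for some $m$.
Such a subfamily therefore has at most $\Phi(N,m)\le2^N$ members. This proves (\ref{main}).
\hfill$\Box$

\section{Proof of Theorems 1.2 and 1.3}

\subsection{The pattern bounds the size}

Let $D_0$ and $R$ be as in Theorem 1.2, and let $D\in\F(f)$. We omit the direction $\theta_1$ from the notation.

Let $A$ be the set of points of the connected set $\{|x|>R\}$ near which $u_D=u_{D_0}$.
It is open, and it is nonempty by Rellich's lemma.
If $x\in\overline A$ and $|x|>R$, then $u_D(x)=u_{D_0}(x)\ne0$ by continuity.
So $x\in\Omega_D$, both fields are analytic near $x$, and $x\in A$.

Hence $A=\{|x|>R\}$, and $u_D$ has no zero there. It follows that $\overline D\subset\overline{B_R}$, so $D\subset B_R$.
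Theorem 1.2 is now a consequence of Theorem 1.1 with $\ell=1$, $K_-=\emptyset$ and $K_+=\overline{B_R}$.
\hfill$\Box$

\subsection{The second direction}

We may assume that $\F(f)$ is nonempty. Take $R$ from Theorem 1.2 and put $n=n(B_R)$.
For distinct $D,D'\in\F(f)$ let
\[
\Theta(D,D')=\{\theta\in S^{d-1}\,|\,u_D^\infty(\,\cdot\,;\theta)=u_{D'}^\infty(\,\cdot\,;\theta)\}.
\]
This set is finite by Schiffer's argument, and Theorem 1.1 gives a bound.
If it contains $\ell$ directions as in Assumption 1, then (\ref{main}) applied to $\{D,D'\}$ forces $2\ell+1\le n$.
Hence $\#\Theta(D,D')\le n$.

Let $\Theta(f)$ be the union of these sets over all pairs of distinct members of $\F(f)$. By Theorem 1.2,
\[
\#\Theta(f)\le n\binom{\#\F(f)}2<\infty ,
\]
and $\Theta(f)$ has the required property.
\hfill$\Box$

\section{Applications}

\subsection{The bound (\ref{main}) is attained}

Let $d=2$, $\ell=1$ and $J\ge1$. Corollary 1.3 of \cite{WY} gives a domain $M$ and $J$ pairs of
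strictly convex domains $D_j^-\Subset D_j^+$. All of them have analytic boundaries, and
$M,D_1^+,\dots,D_J^+$ have pairwise disjoint closures. The $2^J$ obstacles
\[
M\cup D_1^{\pm}\cup\dots\cup D_J^{\pm}
\]
have the same pattern. They form a family as in Problem 1, where $K_+$ and $K_-$ are the closures of the largest and of the smallest of them. Thus
\[
U=\bigcup_{j=1}^J\big(D_j^+\setminus\overline{D_j^-}\big).
\]

Let $j_{\nu,1}$ denote the first positive zero of the Bessel function of order $\nu$.
In the planar construction of \cite{WY}, each $D_j^+$ is a small deformation of a disc whose radius is close to $j_{1,1}/k$;
see Lemma 3.1 and Theorem 3.3 there. It can therefore be taken inside a disc of radius less than $j_{2,1}/k$.
Such a disc has at most three Dirichlet eigenvalues not exceeding $k^2$. Hence $n(U)\le3J$ and $N\le J$.

Theorem 1.1 gives $2^J\le2^N$. So $N=J$, and equality holds in (\ref{main}).
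For one wave in the plane, neither the base $2$ nor the divisor $3$ can be improved.

\subsection{One additional number}

The second pattern in Theorem 1.3 can be replaced by a single value of it.

\begin{claim}{Corollary 4.1.}
For every $f$ there is a closed set $X(f)\subset S^{d-1}\times S^{d-1}$ of measure zero with the following property.
If $(\omega,\theta)\notin X(f)$, then the complex number $u_D^\infty(\omega;\theta)$ determines $D$ among the members of $\F(f)$.
\end{claim}

\begin{pf}
For distinct $D,D'\in\F(f)$, the function $u_D^\infty-u_{D'}^\infty$ is real analytic on the connected manifold
$S^{d-1}\times S^{d-1}$. It is not identically zero, by Theorem 1.3. Its zero set is therefore closed and has measure zero.
By Theorem 1.2 there are only finitely many such zero sets, and we let $X(f)$ be their union.
\end{pf}

\subsection{Rougher scatterers}

Theorem 1.2 is false for arbitrary compact scatterers. In the example of Subsection 4.1, the total field of the
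smallest obstacle vanishes on $\partial D_1^+$. Adding any proper closed subarc of $\partial D_1^+$ as a sound-soft screen
leaves this field unchanged. This gives a continuum of scatterers with connected exterior and the same pattern.

For Lipschitz obstacles a weaker form of Theorem 1.2 survives.

\begin{claim}{Proposition 4.1.}
Replace $C^{1,\alpha}$ by Lipschitz in Definition 1.1. Then $\F(f)$ is at most countable.
\end{claim}

\begin{pf}
The total fields are still continuous up to the boundary. Hence Lemma 2.1 and the confinement to $B_R$ proved in Subsection 3.1 remain valid.
Take $K_-=\emptyset$ and $K_+=\overline{B_R}$, and fix a point $x_0\in E$ with rational coordinates.

Each cell of an obstacle $D\in\F(f)$ contains a rational point. The germ of $u_D$ at that point is the analytic continuation of the
common germ at $x_0$ along a polygonal path in $\Omega_D$ with rational vertices.
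There are countably many such paths, and by Lemma 2.1(c) the germ determines the cell.
So only countably many cells occur. By Lemma 2.1(b), each obstacle is determined by finitely many of them.
\end{pf}

\section{Open problems}

\subsection{Connected obstacles}

For connected obstacles the family $\G''$ in Proposition 2.1 has exactly one member. This is why their number
is at most linear in $n(U)$. A count of eigenvalues does not exclude the first cut, and so our method does not reach the
uniqueness conjectured in \cite{WY}.

\medskip\noindent
{\bf Open Problem 1.} Is the number of connected $C^2$ obstacles with a given pattern bounded by a constant
which depends only on $d$?

\subsection{Obstacles with corners}

We used the smoothness of the boundary only in Step 3 of Proposition 2.1, through the normal at $p$ and Lemma 2.3.
For Lipschitz obstacles nothing in our argument prevents two boundaries from sharing a piece and then separating at a corner.

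\medskip\noindent
{\bf Open Problem 2.} Can infinitely many Lipschitz obstacles have the same pattern for one plane wave?

\medskip
By Proposition 4.1 such a family would be countable.

\end{document}
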